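\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.25in]{geometry}

\newcommand{\mc}{\mathcal}
\newcommand{\dd}{\mathbf{d}}
\newcommand{\infi}{\mathtt{in}}
\DeclareMathOperator{\dgSp}{dgSp}
\DeclareMathOperator{\ran}{ran}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}
\numberwithin{equation}{section}

\title{A Short Proof of the Fullness Theorem\\ for Degree Spectra on a Cone}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be an additional relation on a countable structure. Harrison-Trainor proved that, on a cone, the degree spectrum of $R$ either consists of $\Delta^0_2$ degrees or contains every 2-CEA degree. His construction is steered by winning strategies for a sequence of auxiliary games. We give a short proof which uses, in their place, the compactness of Cantor space and the pigeonhole principle. The argument removes one oracle at a time, so it also gives the corresponding dichotomy between $\Delta^0_n$ and $n$-CEA for every finite $n$.
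\end{abstract}

\section{Introduction}

The purpose of this paper is to give a short proof of Harrison-Trainor's fullness theorem for the 2-CEA degrees.

Consider a structure $\mc{C}$ together with a relation $R$ which is not part of its language, such as adjacency in a linear order. The complexity of $R$ may vary from one computable copy of $\mc{C}$ to another. Ash and Nerode \cite{AshNerode81} and Barker \cite{Barker88} connected upper bounds on this complexity with infinitary definitions of $R$. Harizanov \cite{Harizanov91} studied the set of all degrees which $R$ takes in computable copies, its \emph{degree spectrum}. She showed, under an effectiveness hypothesis, that a spectrum with a non-computable member contains every c.e.\ degree.

Ash and Knight \cite{AshKnight95,AshKnight97} asked for the analogue at higher levels: if $R$ is not intrinsically $\Delta^0_\alpha$, does it take every $\alpha$-CEA degree? Under effectiveness hypotheses, they obtained this up to a join with a complete $\Delta^0_\alpha$ set. Knight \cite{Knight98} removed the join for relations whose coding tuples can be moved sufficiently independently. Harrison-Trainor \cite{HT}, following a suggestion of Montalb\'an, relativized the problem to a cone of Turing degrees, where effectiveness hypotheses are no longer needed. Spectra on a cone can be intricate within the $\Delta^0_2$ degrees \cite{HT,DamajHT}, but he showed that the question has a positive answer for $\alpha=2$.

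\begin{thm}[{Harrison-Trainor \cite[Theorem 1.5]{HT}}]\label{thm:two}
If there is no cone on which $R$ is intrinsically $\Delta^0_2$, then on a cone every 2-CEA degree belongs to the degree spectrum of $R$.
\end{thm}

The only proof that we know of is the original one, which occupies Chapter 5 of \cite{HT} and runs to more than twenty pages. One builds a copy $\mc{D}$ while guessing at an oracle, and the difficulty is to make $R^{\mc{D}}$ reveal which guesses were right. Harrison-Trainor's idea, which we keep, is to label a guess by the pattern of $R$ on an extra tuple, chosen by looking ahead in the construction. To choose it, he attaches an infinite game to each stage, reduces that game to finitely many kinds of play, and treats each kind by transferring strategies between further games.

We choose the tuple by counting. By compactness, we can list in advance the patterns which may end up in its place if the guess is withdrawn. The number $N$ of these patterns is bounded independently of the length of the tuple. A long enough tuple can be given $N+1$ different patterns, and we use one which is not on the list. This step can be repeated, so the same proof gives more.

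\begin{thm}\label{thm:n}
Let $1\le n<\omega$. If there is no cone on which $R$ is intrinsically $\Delta^0_n$, then on a cone every $n$-CEA degree belongs to the degree spectrum of $R$.
\end{thm}

The cases $n\geq 3$ were left open in \cite[Chapter 6]{HT} and are, to our knowledge, new. We also recover the effective version of Theorem \ref{thm:two} proved in \cite{HT}, with a slightly lower base for the cone (Corollary \ref{cor:effective}).

The other ingredients are familiar. The coding by movable markers is Harizanov's, and free tuples come from \cite{AshNerode81,Barker88,AshKnight97}. Undoing a move at the cost of one back-and-forth level is the mechanism of Ash's $\alpha$-systems \cite{AshKnight00}. Allowing arbitrary extensions between the moves of a construction is an idea taken from Montalb\'an's game metatheorem \cite{Montalban}. We do not invoke any metatheorem, or any result of \cite{HT}.

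Section \ref{sec:prelim} fixes notation and states the standard facts that we use. Section \ref{sec:full} contains the proof, and Section \ref{sec:questions} lists two remaining questions.

\section{Preliminaries}\label{sec:prelim}

\subsection{Computability Theory}

A set $Y$ is \emph{CEA in} $Z$ if it is c.e.\ in $Z$ and computes $Z$. A set $A$ is \emph{$n$-CEA in} a degree $\dd$ if there are sets $Y_0,\ldots,Y_n=A$ with $Y_0$ of degree $\dd$ and each $Y_{k+1}$ CEA in $Y_k$.

We use the relativized Modulus Lemma \cite[III.3.2]{Soare87}. It says that if $Y$ is CEA in $Z$ and $f\le_T Y$, then there are uniformly $Z$-computable total functions $f_s$ such that $Y$ computes, from $j$, a stage after which $f_s{\upharpoonright}j=f{\upharpoonright}j$.

\subsection{Computable Structure Theory}

Throughout, $\mc{C}$ is a structure with domain $\omega$ in a countable language, identified with its atomic diagram, and $R\subseteq\omega^r$ is invariant under automorphisms. \emph{Arithmetical} always means arithmetical in $\mc{C}\oplus R$.

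The letters $b,c,e,g,p,q$ denote tuples without repetitions, viewed as injections from $|p|=\{0,\ldots,|p|-1\}$ into $\mc{C}$. Thus $p\subseteq q$ means that $p$ is an initial segment of $q$, and $gq$ is the composition $g\circ q$. Maps act on members $\bar{a}$ of $\omega^r$ coordinatewise.

Fix an effective list of the atomic formulas in the variables $y_0,y_1,\ldots$. Let $|p|\le|q|$. We write $p\le_0q$ if $p$ and $q$ agree on those of the first $|p|$ atomic formulas which involve only $y_0,\ldots,y_{|p|-1}$. For $k\geq1$, we write $p\le_kq$ if every $\Pi^\infi_k$ formula (that is, every $\Pi_k$ formula of $\mc{L}_{\omega_1\omega}$) true of $p$ is true of $q{\upharpoonright}|p|$. Each $\le_k$ is transitive, and is implied both by $\subseteq$ and by $\le_{k+1}$.

Each $\le_k$ is also arithmetical. Indeed, $\le_1$ is $\Pi^0_2$, since it suffices to consider finitary universal formulas. For $k\geq1$ and $|p|=|q|$, Karp's theorem says that $p\le_{k+1}q$ if and only if every $q'\supseteq q$ has some $p'\supseteq p$ with $q'\le_kp'$; see \cite[Chapter 15]{AshKnight00}.

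Call $g$ a \emph{$k$-map} if $(0,\ldots,|g|-1)\le_kg$. We need two facts about these.
\begin{description}
\item[(M1)] For each $q$, all sufficiently long $k$-maps $g$ satisfy $q\le_kgq$.
\item[(M2)] The $k$-maps of length $m$ are defined in $\mc{C}$ by a $\Pi^\infi_k$ formula $\theta_{k,m}(y_0,\ldots,y_{m-1})$.
\end{description}
The first follows by renaming variables. The second is clear for $k=0$. For $k\geq1$, choose for each member of $\omega^m$ which is not a $k$-map a $\Pi^\infi_k$ formula false of it and true of $(0,\ldots,m-1)$, and take the conjunction.

The following is the usual notion of freeness, expressed in terms of maps.

\begin{defn}
A tuple $\bar{a}\in\omega^r\setminus R$ is \emph{$n$-free over $c$} if, for every $m$ greater than all entries of $c$ and $\bar{a}$, there is an $(n-1)$-map $g$ of length $m$ with $gc=c$ and $g\bar{a}\in R$.
\end{defn}

The next proposition is standard (compare \cite[Chapter 16]{AshKnight00}).

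\begin{prop}\label{prop:free}
If no tuple is $n$-free over $c$, then the complement of $R$ has a $\Sigma^\infi_n$ definition with parameters $c$. When $n=2$ and $\mc{C}$ and $R$ are computable, the definition can be taken to be $0'''$-computable.
\end{prop}

\begin{proof}
Let $\bar{a}\notin R$, and let $m$ witness that $\bar{a}$ is not $n$-free over $c$. The formula
\[
\exists\bar{y}\,\Big(\theta_{n-1,m}(\bar{y})\wedge\bigwedge_{i<|c|}y_{c(i)}=c(i)\wedge\bigwedge_{i<r}y_{a_i}=z_i\Big)
\]
holds of $\bar{z}=\bar{a}$ and of no member of $R$. Take the disjunction over all such pairs $(\bar{a},m)$. In the computable case with $n=2$, these pairs form a $\Pi^0_3$ set, and for $\theta_{1,m}$ we may use the conjunction of the $\Pi^0_1$ set of finitary universal formulas true of $(0,\ldots,m-1)$.
\end{proof}

A structure is \emph{trivial} if, for some finite set, every permutation fixing that set pointwise is an automorphism. Knight \cite[Theorem 4.1 and its proof]{Knight86} showed that a non-trivial $\dd$-computable structure is $\dd$-computably isomorphic to a structure of degree exactly $\dd$. We use this only to adjust the degree of the finished copy.

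\subsection{Relativizing to a Cone}

The degree spectrum of $R$ relative to $\dd$ is
\[
\dgSp(\mc{C},R)_{\le\dd}=\{\deg(R^{\mc{D}})\vee\dd : \mc{D}\cong\mc{C},\ \mc{D}\le_T\dd\}.
\]
A statement holds \emph{on a cone} if its relativization to $\dd$ holds for all $\dd$ above some fixed degree. So the conclusion of Theorem \ref{thm:n} is that, for all sufficiently large $\dd$, this spectrum contains the degree of every set $n$-CEA in $\dd$. Likewise, $R$ is \emph{intrinsically $\Delta^0_n$ on a cone} if, for all sufficiently large $\dd$, it is $\Delta^0_n(\dd)$ in every $\dd$-computable copy. This is the case if $R$ and its complement both have $\Sigma^\infi_n$ definitions with parameters: take $\dd$ to compute the definitions.

\section{The Fullness Theorem}\label{sec:full}

The statement that we actually prove is the following.

\begin{thm}\label{thm:main}
Let $n\geq1$, and suppose that over every $c$ there is an $n$-free tuple. If $\dd\geq_T(\mc{C}\oplus R)^{(\omega)}$ and $A$ is $n$-CEA in $\dd$, then $\mc{C}$ has a copy $\mc{D}\equiv_T\dd$ such that $R^{\mc{D}}\oplus\mc{D}\equiv_TA$.
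\end{thm}

Under the hypothesis of Theorem \ref{thm:n}, either $R$ or its complement has no $\Sigma^\infi_n$ definition with parameters. The two have the same degree in every copy, so we may assume that it is the complement. Proposition \ref{prop:free} then supplies the free tuples. Hence Theorem \ref{thm:main} implies Theorems \ref{thm:two} and \ref{thm:n}. The second part of Proposition \ref{prop:free} gives, in the same way, the following corollary. It is \cite[Theorem 5.1]{HT} with $0^{(\omega)}$ in place of $0^{(\omega+1)}$.

\begin{corollary}\label{cor:effective}
Suppose that $\mc{C}$ and $R$ are computable, and that $R$ and its complement are not both defined by $0'''$-computable $\Sigma_2$ formulas with parameters. If $\dd\geq0^{(\omega)}$ and $A$ is 2-CEA in $\dd$, then $\mc{C}$ has a copy $\mc{D}\equiv_T\dd$ such that $R^{\mc{D}}\oplus\mc{D}\equiv_TA$.
\end{corollary}

For the rest of the section, fix $n$, $\dd$ and $A$ as in Theorem \ref{thm:main}. Since $A$ is not computable, it is infinite and coinfinite. For each $c$ we use the following notation.
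\begin{itemize}
\item $\bar{a}_c$ is the least tuple which is $n$-free over $c$.
\item $G_c$ is the set of $(n-1)$-maps $g$ with $gc=c$ and $g\bar{a}_c\in R$. It is arithmetical and has arbitrarily long members.
\item $c^+$ is the least extension of $c$ which contains the entries of $\bar{a}_c$ and the first number missing from $c$.
\item $\ell_c\in|c^+|^r$ is the location of $\bar{a}_c$ in $c^+$, so that $c^+(\ell_c)=\bar{a}_c$.
\end{itemize}
Thus if $q\supseteq c^+$, then $q(\ell_c)\notin R$, whereas $gq(\ell_c)\in R$ for any $g\in G_c$ defined on $\ran(q)$.

\subsection{Approximating a Function}

We will guess at a function by adding or withdrawing one value at a time.

\begin{lem}\label{lem:walk}
Let $Y$ be CEA in $Z$ and let $f\le_TY$. There is a $Z$-computable sequence of strings $\sigma_0=\varnothing,\sigma_1,\ldots$, each obtained from its predecessor by appending an entry or deleting the last entry, such that $Y$ computes, from $j$, a stage after which every $\sigma_s$ extends $f{\upharpoonright}j$.
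\end{lem}

\begin{proof}
Take $f_s$ from the Modulus Lemma. If $\sigma_s\subset f_s$, append the next value of $f_s$. Otherwise, delete the last entry. Once $f_s{\upharpoonright}j$ has settled, $\sigma_s$ shrinks until it is compatible with $f{\upharpoonright}j$, grows until it extends $f{\upharpoonright}j$, and extends $f{\upharpoonright}j$ from then on. Using $Y$, we can wait for this to happen.
\end{proof}

\subsection{Framework of the Construction}

The copy $\mc{D}$ will be the pullback of $\mc{C}$ along a bijection $F\colon\omega\to\mc{C}$, so that $R^{\mc{D}}=F^{-1}(R)$. As we approximate $F$, we make predictions about this set.

A \emph{forecast} is a finite set $\Gamma$ of arithmetical subsets of $\omega^r$, presented by a list of definitions. For a tuple $q$, let
\[
[\Gamma;q]=\{X\subseteq\omega^r : X\cap|q|^r=q^{-1}(S)\text{ for some }S\in\Gamma\}.
\]
We abbreviate $[\{R\};q]$ to $[R;q]$. However long $q$ is, $[\Gamma;q]$ allows at most $|\Gamma|$ patterns on $|q|^r$. Note that $q\subseteq q'$ implies $[\Gamma;q']\subseteq[\Gamma;q]$, and that $q\subset F$ implies $F^{-1}(R)\in[R;q]$.

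\begin{defn}
A \emph{$k$-procedure} is a $\dd$-computable algorithm which works in rounds $s=0,1,\ldots$. In round $s$, it outputs a tuple $p_s$ and a forecast $\Gamma_s$, and then receives an arbitrary tuple $q_s\supseteq p_s$ and an arbitrary number $x_s$. Whatever it receives, it must ensure that $q_s\le_kp_{s+1}$.

A run is \emph{along $f$} if $x_s=f(s)$ for all $s$. The \emph{record} of a run is $P=\dd\oplus(q_s,x_s)_{s\in\omega}$. The procedure \emph{codes $A$ along $f$} if for every run along $f$ there is a bijection $F\colon\omega\to\mc{C}$ such that, with $X=F^{-1}(R)$:
\begin{description}
\item[(Lim)] arbitrarily long tuples $q_s$ are initial segments of $F$;
\item[(For)] $X\in[\Gamma_s;q_s]$ for every $s$;
\item[(Deg)] $X\oplus P\equiv_TA\oplus P$.
\end{description}
\end{defn}

The labels stand for \emph{limit}, \emph{forecast} and \emph{degree}. The theorem follows from two propositions, which are proved in Section \ref{sec:construction}.

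\begin{prop}\label{prop:start}
If $f$ is an injective enumeration of $A$, then some $(n-1)$-procedure codes $A$ along $f$.
\end{prop}

\begin{prop}\label{prop:step}
Let $k<n-1$, and let $Y\le_TA$ be CEA in $Z$. If some $(k+1)$-procedure codes $A$ along a function $f\le_TY$, then some $k$-procedure codes $A$ along a function $\tilde{f}\le_TZ$.
\end{prop}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $Y_0,\ldots,Y_n=A$ witness that $A$ is $n$-CEA in $\dd$. Apply Proposition \ref{prop:start} to a $Y_{n-1}$-computable injective enumeration of $A$, and then apply Proposition \ref{prop:step} with $Y=Y_{k+1}$ and $Z=Y_k$ for $k=n-2,\ldots,0$. We obtain a $0$-procedure which codes $A$ along a $\dd$-computable function.

Run it along this function with $q_s=p_s$, so that $P\equiv_T\dd$. Let $\mc{D}$ be the pullback of $\mc{C}$ along the resulting $F$. Since $p_0\le_0p_1\le_0\cdots$, condition (Lim) shows that $p_s\le_0F{\upharpoonright}|p_s|$ for every $s$, and that $|p_s|\to\infty$. So $\dd$ computes the atomic diagram of $\mc{D}$. By (Deg), $R^{\mc{D}}\oplus\dd\equiv_TA$.

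Finally, $\mc{C}$ is non-trivial, because for every $c$ a member of $G_c$ extends to a permutation which fixes $c$ and does not preserve $R$. By Knight's theorem we may replace $\mc{D}$ by a copy of degree exactly $\dd$ without changing the degree of $R^{\mc{D}}\oplus\dd$.
\end{proof}

\subsection{An Informal Description}

Suppose that $n=2$, so that each proposition is used once. With access to an enumeration $f$ of $A$, we would reserve a free tuple for each number $x$, and move it into $R$ by a 1-map when $x$ is enumerated. This is Proposition \ref{prop:start}. Without access to $f$, we act on guesses. A move along $\le_1$ which was made on a wrong guess can be undone along $\le_0$, so the atomic diagram is safe.

It remains to make $X=R^{\mc{D}}$ compute $f$. With each guess we output a \emph{certificate}: a tuple $e$ such that $X\in[R;e]$ is possible only if the guess is never withdrawn. After a withdrawal, the positions occupied by $e$ may be moved again, and we cannot dictate what these moves do to $R$. We can, however, predict what they do. One move, performed on longer and longer tuples, has a limiting effect on $R$ along a subsequence, and we can always perform it so as to agree with that limit. Forecasts collect these limits, and a certificate is a tuple whose pattern is not among those forecast for the event of its withdrawal.

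\subsection{Forecasts and Certificates}

The first lemma carries a forecast backwards through a move.

\begin{lem}\label{lem:compact}
Let $G$ be an arithmetical set of $k$-maps with arbitrarily long members, and let $\Gamma$ be a forecast. There is a forecast $\Gamma^*$ with $|\Gamma^*|\le|\Gamma|$ such that for every $q$ there is $g\in G$ with
\[
q\le_kgq\qquad\text{and}\qquad[\Gamma;gq]=[\Gamma^*;q].
\]
\end{lem}

\begin{proof}
Write $\Gamma=\{S_1,\ldots,S_N\}$, and let $g_m$ be the least member of $G$ of length at least $m$. Regard
\[
\big(g_m^{-1}(S_1),\ldots,g_m^{-1}(S_N)\big),\qquad m\in\omega,
\]
as a sequence in Cantor space. The strings extended by infinitely many of its terms form an arithmetical tree without leaves. The leftmost path of this tree is an arithmetical cluster point $(S_1^*,\ldots,S_N^*)$. Let $\Gamma^*=\{S_1^*,\ldots,S_N^*\}$.

Given $q$, there are infinitely many $m$ such that each $g_m^{-1}(S_i)$ agrees with $S_i^*$ on $\ran(q)^r$. For a large such $m$, we have $q\le_kg_mq$ by (M1), and $(g_mq)^{-1}(S_i)=q^{-1}(S_i^*)$ for each $i$.
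\end{proof}

In particular, this applies to undoing an earlier move.

\begin{lem}\label{lem:undo}
Let $p\le_{k+1}p'$, and let $\Gamma$ be a forecast. There is a forecast $\Gamma^*$ with $|\Gamma^*|\le|\Gamma|$ such that for every $q'\supseteq p'$ there is $q\supseteq p$ of the same length with $q'\le_kq$ and $[\Gamma;q]=[\Gamma^*;q']$.
\end{lem}

\begin{proof}
For large $m$, the $\Sigma^\infi_{k+1}$ formula $\exists\bar{y}\,\big(\theta_{k,m}(\bar{y})\wedge\bigwedge_{i<|p|}y_{p'(i)}=z_i\big)$ holds of $p'{\upharpoonright}|p|$, as witnessed by the identity map. Hence it holds of $p$. So there are arbitrarily long $k$-maps $g$ with $gp'\supseteq p$. Apply Lemma \ref{lem:compact} to the set of these maps, and take $q=gq'$.
\end{proof}

The next lemma takes the place of the games in \cite{HT}.

\begin{lem}\label{lem:cert}
Let $k<n-1$, let $p\le_{k+1}p'$, and let $\Gamma$ be a forecast. There are a tuple $e\supseteq p'$ and a forecast $\Delta$ such that:
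\begin{enumerate}
\item[\textup{(i)}] for every $q'\supseteq e$ there is $q\supseteq p$ of the same length with $q'\le_kq$ and $[\Gamma;q]=[\Delta;q']$;
\item[\textup{(ii)}] $[R;e]\cap[\Delta;e]=\varnothing$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $\Gamma^*$ from Lemma \ref{lem:undo}, and let $N=|\Gamma^*|$. Put $c_0=p'$, $c_{i+1}=c_i^+$, and $b=c_N$. For $i<N$, let $e_i=g_ib$ for a sufficiently long $g_i\in G_{c_i}$, and let $e_N=b$. Then $c_i\subseteq e_i$ and $b\le_{n-1}e_i$ for all $i\le N$.

If $i<j$, then $e_i(\ell_{c_i})\in R$, while $e_j(\ell_{c_i})\notin R$ because $e_j\supseteq c_i^+$. So the $N+1$ sets $e_i^{-1}(R)$ are distinct, and one of them is not of the form $b^{-1}(S)$ with $S\in\Gamma^*$. Let $e$ be the corresponding $e_i$. Then $[R;e]\cap[\Gamma^*;b]=\varnothing$.

Now apply Lemma \ref{lem:undo} to $b\le_{k+1}e$ and $\Gamma^*$, and call the resulting forecast $\Delta$. Passing from an extension of $e$ to an extension of $b\supseteq p'$, and from there to an extension of $p$, gives (i). The only extension of $b$ of length $|e|$ is $b$ itself, so $[\Delta;e]=[\Gamma^*;b]$, which gives (ii).
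\end{proof}

Each of these lemmas asks for tuples and finite lists of arithmetical definitions. That given candidates are as required is an arithmetical sentence, obtained effectively from the data. Since $\dd$ computes $(\mc{C}\oplus R)^{(\omega)}$, it can find all of these objects by search. It can likewise compute $c\mapsto c^+$. The two procedures below are therefore $\dd$-computable.

\subsection{The Construction}\label{sec:construction}

\subsubsection{Coding an enumeration}

\begin{proof}[Proof of Proposition \ref{prop:start}]
The procedure keeps a list of tuples $c_0,\ldots,c_{h-1}$, called \emph{markers}, with $c_i^+\subseteq c_{i+1}$. It also keeps forecasts $\Theta_0\subseteq\cdots\subseteq\Theta_h$, where $\Theta_0=\{R\}$. Whenever a new marker $c_i$ is defined, we apply Lemma \ref{lem:compact} to $G_{c_i}$ and $\Theta_i$ to get $\Theta_i^*$, and set $\Theta_{i+1}=\Theta_i\cup\Theta_i^*$. The members of $G_{c_i}$ fix $c_i$, so taking $q=c_i$ in that lemma shows that
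\begin{equation}\label{eq:marker}
[\Theta_{i+1};c_i]=[\Theta_i;c_i].
\end{equation}

\medskip\noindent\textit{Construction.}
Begin with $h=0$. In round $s$, output $p_s=c_{h-1}^+$ (the empty tuple if $h=0$) and $\Gamma_s=\Theta_h$. On receiving $q_s$ and $x=x_s$, act as follows.
\begin{itemize}
\item If $x\geq h$, add the marker $c_h=q_s$ to the list.
\item If $x<h$, choose $g\in G_{c_x}$ with $q_s\le_{n-1}gq_s$ and $[\Theta_x;gq_s]=[\Theta_x^*;q_s]$. Discard $c_x,\ldots,c_{h-1}$, and add $gq_s$ as the new $c_x$. It extends the old $c_x$.
\end{itemize}
\noindent\textit{End construction.}\medskip

In both cases $q_s\le_{n-1}p_{s+1}$, so this is an $(n-1)$-procedure. In both cases the new marker $c_i$ also satisfies $[\Theta_i;c_i]\subseteq[\Gamma_s;q_s]$. Since $\Gamma_{s+1}=\Theta_{i+1}$ and $q_{s+1}\supseteq c_i$, equation \eqref{eq:marker} gives
\begin{equation}\label{eq:nested}
[\Gamma_{s+1};q_{s+1}]\subseteq[\Gamma_s;q_s].
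\end{equation}

Consider a run along $f$. Once all members of $A$ up to $i$ have been received, the list grows until it has a marker $c_i$, and this marker never changes again. Let $F$ be the union of the final markers. It is a bijection by the definition of $c^+$, and $A\oplus P$ computes it, and hence computes $X$.

If $i\notin A$, then the final $c_i$ was added by the first case, so it is one of the $q_s$. As $A$ is coinfinite, (Lim) holds. Whenever $q_s\subset F$ we have $X\in[\Gamma_s;q_s]$, because $R\in\Gamma_s$. By \eqref{eq:nested}, (For) follows.

For (Deg), it remains to compute $A$ from $X\oplus P$. Given $y$, search for a round $s$ which begins with more than $y$ markers and has $X\in[R;p_s]$. There is one, since the output following the definition of the final $c_y$ is $c_y^+\subset F$. We claim that no $x\le y$ is received in round $s$ or later. Otherwise, take the least such $x$, and let $c$ be the marker $c_x$ at the beginning of round $s$. It stays in place until $x$ is received. It is then replaced by a tuple which sends $\ell_c$ into $R$, and this tuple is final because $f$ is injective. So $\ell_c\in X$. But $p_s\supseteq c^+$, so $p_s(\ell_c)\notin R$, contradicting $X\in[R;p_s]$. Thus $y\in A$ if and only if $y\in\{f(0),\ldots,f(s-1)\}$.
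\end{proof}

\subsubsection{Removing an oracle}

\begin{proof}[Proof of Proposition \ref{prop:step}]
Let $M$ be the given $(k+1)$-procedure, and take $(\sigma_s)$ from Lemma \ref{lem:walk}. Read the number $x+1$ as the instruction \textsc{push} $x$, and $0$ as the instruction \textsc{pop}. Let $\tilde{f}(s)$ be \textsc{push} $x$ if $\sigma_{s+1}$ is $\sigma_s$ followed by $x$, and \textsc{pop} otherwise. Then $\tilde{f}\le_TZ$.

The new procedure keeps a finite run of $M$ on a stack. Each entry $v$ of the stack has a tuple $q_v$ and forecasts $\Gamma_v$ and $\Delta_v$. The first forecast is for the event that $v$ stays on the stack forever, and the second is for the event that it is removed. Each entry other than the bottom one also has a number $x_v$ and a certificate $e_v$. Only $q_v$ ever changes. It changes only by extension, and never while another entry lies above $v$.

\medskip\noindent\textit{Construction.}
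Begin with a single entry $v$, where $(q_v,\Gamma_v)$ is the first output of $M$ and $\Delta_v=\varnothing$. In each round, let the stack be $v_0,\ldots,v_h$, with top entry $v=v_h$. Output $q_v$ and $\Gamma_v\cup\Delta_v$. Replace $q_v$ by the tuple received, and then carry out the instruction received.
\begin{description}
\item[\normalfont\textsc{Push} $x$.] Run $M$ on the inputs
\[
(q_{v_0},x_{v_1}),\ \ldots,\ (q_{v_{h-1}},x_{v_h}),\ (q_v,x),
\]
and let $(p,\Gamma)$ be its next output. These inputs are legal, since each $q_{v_j}$ extends the tuple which $M$ produced when $v_j$ was created, and the entries below $v_j$ have not changed since. Apply Lemma \ref{lem:cert} to $q_v\le_{k+1}p$ and $\Gamma_v\cup\Delta_v$, obtaining $e\supseteq p$ and $\Delta$. Add a top entry $w$ with $q_w=e_w=e$, $x_w=x$, $\Gamma_w=\Gamma$ and $\Delta_w=\Delta$.

\item[\normalfont\textsc{Pop}.] If $h=0$, do nothing. Otherwise, let $u=v_{h-1}$. By Lemma \ref{lem:cert}(i), as applied when $v$ was created, there is $q\supseteq q_u$ with $q_v\le_kq$ and
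\begin{equation}\label{eq:pop}
[\Gamma_u\cup\Delta_u;q]=[\Delta_v;q_v].
\end{equation}
Remove $v$, and replace $q_u$ by $q$.
\end{description}
\noindent\textit{End construction.}\medskip

In each case the tuple received is $\le_k$ the next tuple output, so this is a $k$-procedure.

Consider a run along $\tilde{f}$, with record $P$. At the beginning of round $s$, the numbers $x_v$ on the stack spell out $\sigma_s$. So at each height $j$ there is exactly one \emph{permanent} entry $w_j$, meaning one which is never removed, and $x_{w_{j+1}}=f(j)$. Each $q_v$ has a last value, reached by the time that $v$ is removed or a permanent entry is placed on it. From now on, $q_v$ denotes this last value.

The inputs $(q_{w_j},f(j))_{j\in\omega}$ form a run of $M$ along $f$, with forecasts $\Gamma_{w_j}$. Let $Q$ be its record, and let $F$ and $X$ witness (Lim), (For) and (Deg) for it. We check that the same $F$ works for the new run. Condition (Lim) holds because $q_{w_j}$ is the tuple received in the round in which $w_{j+1}$ was created.

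For (For), we claim that
\begin{equation}\label{eq:claim}
X\in[\Gamma_v;q_v]\ \text{ if $v$ is permanent,}\qquad X\in[\Delta_v;q_v]\ \text{ otherwise.}
\end{equation}
The first part is (For) for $M$. For the second, use induction on the height of $v$. If $u$ is the entry below $v$, then $X\in[\Gamma_u\cup\Delta_u;q_u]$, whether or not $u$ is permanent. Since $q_u$ extends the tuple $q$ chosen when $v$ was removed, \eqref{eq:pop} gives $X\in[\Delta_v;q_v]$. This proves the claim. In any round with top entry $v$, the forecast is $\Gamma_v\cup\Delta_v$ and the tuple received is an initial segment of $q_v$. So (For) follows.

For (Deg), we show that $A\oplus P$ and $X\oplus P$ both compute $Q$. When a permanent entry is created, all entries below it are permanent and have their last values. It is therefore enough to find permanent entries of arbitrarily large height. Since $A$ computes $Y$, Lemma \ref{lem:walk} lets $A\oplus P$ do so. With $X\oplus P$, search for entries $v$ such that
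\[
X\in[R;e_v].
\]
Infinitely many permanent entries pass this test, by (Lim) for $M$, because $e_v\subseteq q_v$. An entry which is removed has $X\in[\Delta_v;e_v]$ by \eqref{eq:claim}, and so fails the test by Lemma \ref{lem:cert}(ii). Hence $X\oplus P$ computes $Q$ as well. Using (Deg) for $M$, we conclude that
\[
X\oplus P\equiv_TX\oplus Q\oplus P\equiv_TA\oplus Q\oplus P\equiv_TA\oplus P.\qedhere
\]
\end{proof}

\section{Further Questions}\label{sec:questions}

Montalb\'an asked whether, on a cone, every degree spectrum has an iterated jump as its greatest element. As observed in \cite[Section 2.3]{HT}, fullness theorems bear on this question. Suppose that $R$ has a $\Sigma^\infi_m$ definition for some finite $m$, and let $n$ be least such that $R$ is intrinsically $\Delta^0_{n+1}$ on a cone. Then $\dd^{(n)}$ is the greatest element of $\dgSp(\mc{C},R)_{\le\dd}$ on a cone. This is clear for $n=0$, and for $n\geq1$ it follows from Theorem \ref{thm:n}, because $\dd^{(n)}$ is $n$-CEA in $\dd$. Our induction has no limit step, so it does not address the infinite levels.

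\begin{question}[Ash--Knight, Harrison-Trainor]
Does Theorem \ref{thm:n} hold with an infinite countable ordinal in place of $n$?
\end{question}

Each use of Lemma \ref{lem:compact} may raise the arithmetical complexity of a forecast, which is why our cone begins at the $\omega$-jump.

\begin{question}
For fixed $n$, can $(\mc{C}\oplus R)^{(\omega)}$ be replaced in Theorem \ref{thm:main} by a finite jump of $\mc{C}\oplus R$?
\end{question}

\end{document}
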